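\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\bethe}{\operatorname{bethe}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\title{Permanental Inequalities of Ahlswede--Daykin Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rinott and Saks conjectured in 1993 that the hypothesis of their $2m$-functions
theorem, taken on a chain, implies an inequality $\per A\le\per B$ between the
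permanents of two nonnegative $m\times m$ matrices. We prove the conjecture for
every $m$ in four cases: when $B$ is totally positive of order two up to
permutations of rows and columns, when $A$ is totally positive of order two up to
a permutation of columns, when both matrices are zero-one, and when $A$ has at
most two positive entries in each row. In the first case we obtain a
majorization between the terms of the two permanents. For arbitrary $A$ and $B$
we prove the conjectured inequality for Bethe permanents, which gives
$\per A\le 2^{m/2}\per B$. The conjecture in its full generality remains open.
\end{abstract}

\section{Introduction}
\label{SCintro}

For nonnegative functions on a finite distributive lattice, the \emph{four
functions theorem} of Ahlswede and Daykin \cite{AD78} turns a pointwise
inequality between products into an inequality between products of sums. It
contains the FKG inequality and many other correlation inequalities; see
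\cite{FS00} for a survey. Rinott and Saks \cite{RS93} and, independently,
Aharoni and Keich \cite{AK96} extended it from four to $2m$ functions.

On the chain $[n]=\{1,\ldots,n\}$ the $2m$ functions can be written as the
columns of two nonnegative $n\times m$ matrices $A=(a_{ij})$ and $B=(b_{ij})$.
The hypothesis of the $2m$-functions theorem then reads
\begin{equation}\label{dom}
 \prod_{j=1}^{m} a_{x_j,\,j}\ \le\ \prod_{j=1}^{m} b_{x^{\uparrow}_j,\,j}
 \qquad (x\in[n]^m),
\end{equation}
where $x^{\uparrow}$ is the nondecreasing rearrangement of $x$. We express
(\ref{dom}) by saying that $B$ \emph{dominates} $A$, and write $A\lhd B$. Since
(\ref{dom}) is preserved by a common scaling of the rows, the theorem yields
\begin{equation}\label{pointwise}
 \prod_{j=1}^{m}\sum_{i=1}^{n}a_{ij}t_i\ \le\
 \prod_{j=1}^{m}\sum_{i=1}^{n}b_{ij}t_i
 \qquad (t_1,\ldots,t_n\ge0).
\end{equation}

For $n=m$ the coefficients of $t_1\cdots t_m$ in (\ref{pointwise}) are the
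permanents of $A$ and $B$. The \emph{Rinott--Saks conjecture} \cite{RS93}
asserts that
\begin{equation}\label{conj}
 A\lhd B\ \Longrightarrow\ \per A\le\per B .
\end{equation}
Domination survives when corresponding rows are deleted or repeated in place.
Hence (\ref{conj}) is equivalent to the statement that (\ref{pointwise}) holds
coefficient by coefficient.

The case $m=2$ and, more generally, the case of two blocks of equal rows reduce
to majorization between two lists of numbers, the fact underlying the
one-dimensional step in \cite{AD78,AK96,RS93}. We are not aware of a further
class of matrices for which (\ref{conj}) has been established for all $m$. For
general matrices, (\ref{pointwise}) and the van der Waerden inequality in its
capacity form \cite{Gur08} give $\per A\le (m^m/m!)\per B$, a loss of about
$e^m$. The restriction to chains is essential: Christofides
\cite[Section~3]{Chr09} showed that the analogous inequality fails on the
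lattice $\{0,1\}^2$ already for $m=2$. Recent refinements of the four functions
theorem, such as the Schur positive versions in \cite{CCPS26,Liu26}, compare
products of two sums.

This paper contributes in two directions. First, we prove (\ref{conj}) for all
$m$ in four classes of matrices, listed in Table~\ref{TBsummary}. If $B$ is
totally positive of order two (\TP) up to permutations of rows and columns, the
$m!$ terms of $\per A$ are weakly log-majorized by those of $\per B$
(Theorem~\ref{THtpB}). This covers every $B$ of rank at most two. The conjecture
also holds if $A$ is \TP\ (Theorem~\ref{THtpA}), if the $2m$ functions are
indicator functions of sets (Theorem~\ref{THzeroone}), and if $A$ has at most
two positive entries in each row (Theorem~\ref{THsparse}). Second, with no
assumption besides (\ref{dom}), we prove the exact analogue of (\ref{conj}) for
the Bethe permanent, and thereby lower the general loss from $m^m/m!$ to
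$2^{m/2}$ (Theorem~\ref{THbethe}).

We do not prove (\ref{conj}) in general. Examples~\ref{EXsort} and
\ref{EXnointerp} show where two natural attempts to remove our assumptions
break down.

\begin{table}
\begin{center}
\begin{tabular}{|lll|}
\hline
Assumption besides $A\lhd B$ & Conclusion & \\
\hline
$B$ is \TP\ up to permutations & $\per A\le\per B$ & Theorem~\ref{THtpB}\\
$A$ is \TP\ up to a column permutation & $\per A\le\per B$ & Theorem~\ref{THtpA}\\
$A$ and $B$ are zero-one & $\per A\le\per B$ & Theorem~\ref{THzeroone}\\
$A$ has $\le2$ positive entries per row & $\per A\le\per B$ & Theorem~\ref{THsparse}\\
none & $\per A\le2^{m/2}\per B$ & Theorem~\ref{THbethe}\\
\hline
\end{tabular}
\end{center}
\caption{Results on the Rinott--Saks conjecture}
\label{TBsummary}
\end{table}

Section~\ref{SCdom} collects basic properties of domination and introduces a
sorting operation on doubly stochastic matrices. Totally positive matrices are
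treated in Section~\ref{SCtp}, and the result is applied to zero-one matrices in
Section~\ref{SCzeroone}. Section~\ref{SCsparse} deals with sparse matrices by
means of a midpoint inequality, and Section~\ref{SCbethe} with Bethe permanents.
Two combinatorial lemmas are proved in Section~\ref{SCproofs}.

\section{Domination of Matrices}
\label{SCdom}

In this section we fix notation, recall what we need about majorization and
total positivity, and pass from (\ref{dom}) to an inequality indexed by doubly
stochastic matrices. All matrices are nonnegative.

\subsection{Notation and majorization}

For an $n\times m$ matrix $A$ and $x\in[n]^m$ we put
$A(x)=\prod_{j}a_{x_j,j}$, regarding $x$ as an assignment of a row to each
column. Thus $A\lhd B$ means $A(x)\le B(x^{\uparrow})$ for all $x$. This
relation is unaffected by permuting the columns of $A$, and it is preserved when
entries of $A$ are decreased. For $n=m$ we denote by $S_m$ the set of
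$x\in[m]^m$ with distinct entries, so that $\per A=\sum_{x\in S_m}A(x)$.

Let $u^{\downarrow}$ denote the nonincreasing rearrangement of $u\in\RR^N$. We
say that $u$ is \emph{majorized} by $v$, and write $u\prec v$, if
$\sum_{j\le s}u^{\downarrow}_j\le\sum_{j\le s}v^{\downarrow}_j$ for all $s$, with
equality for $s=N$. A nonnegative vector $u$ is \emph{weakly log-majorized} by a
nonnegative vector $v$ if
$\prod_{j\le s}u^{\downarrow}_j\le\prod_{j\le s}v^{\downarrow}_j$ for all $s$.
The following facts are classical.

\begin{theorem}[see \cite{MOA11}]\label{THmaj}
\quad

\noindent
{\rm (1)} $u\prec v$ if and only if $\sum_j g(u_j)\le\sum_j g(v_j)$ for every
convex function $g:\RR\to\RR$.

\noindent
{\rm (2)} If $u\prec v$, then $\Phi(u)\ge\Phi(v)$ for every symmetric concave
function $\Phi$ on a symmetric convex set containing $v$.

\noindent
{\rm (3)} If $u$ is weakly log-majorized by $v$, then $\sum_j u_j\le\sum_j v_j$.
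\end{theorem}

\subsection{Total positivity}

A matrix $B$ is called \TP\ if
\begin{equation}\label{tpdef}
 b_{ij}b_{kl}\ \ge\ b_{il}b_{kj}\qquad(i<k,\ j<l).
\end{equation}
Zero entries are allowed.

\begin{proposition}\label{PRtp}
\quad

\noindent
{\rm (1)} If $B$ is \TP, then $B(x)\le B(x^{\uparrow})$ for all $x$, that is,
$B\lhd B$.

\noindent
{\rm (2)} A product of \TP\ matrices is \TP.

\noindent
{\rm (3)} Every square \TP\ matrix is a limit of \TP\ matrices with positive
entries.
\end{proposition}
\begin{proof}
(1) By (\ref{tpdef}), exchanging two entries $x_j>x_{j+1}$ does not decrease
$B(x)$.

(2) This is the Cauchy--Binet formula for $2\times2$ minors.

(3) For $0<\varepsilon<1$ the matrix $K=(\varepsilon^{(i-j)^2})$ is positive and
\TP, and it tends to the identity as $\varepsilon\to0$. If $B\ne0$, then $KBK$ is
positive, and it is \TP\ by (2). For $B=0$ take constant matrices.
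\end{proof}

\subsection{Sorting a doubly stochastic matrix}

For an $m\times m$ doubly stochastic matrix $P=(p_{ij})$, let
$F_i(P)\in[0,1]^m$ be the sum of its first $i$ rows, with components
$F_{ij}(P)$. We define the matrix $P^{*}$ by
\begin{equation}\label{sortdef}
 F_i(P^{*})=F_i(P)^{\downarrow}\qquad(i=0,1,\ldots,m).
\end{equation}
Rearrangement preserves the componentwise order and the sum of the components,
so $P^{*}$ is doubly stochastic. We write $A^P=\prod_{i,j}a_{ij}^{\,p_{ij}}$,
with the convention $0^0=1$.

The next proposition uses the monotone coupling, as in the transport proof of
the four functions theorem in \cite{GRST21}.

\begin{proposition}\label{PRsort}
If $A\lhd B$, then $A^P\le B^{P^{*}}$ for every doubly stochastic matrix $P$.
\end{proposition}
\begin{proof}
Let $U$ be uniformly distributed on $(0,1]$, and define a random assignment $x$
by $x_j=\min\{i\mid F_{ij}(P)\ge U\}$. Then $\Pr[x_j=i]=p_{ij}$. We have
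$x^{\uparrow}_j\le i$ exactly when at least $j$ components of $F_i(P)$ are at
least $U$, that is, when $U\le F_{ij}(P^{*})$. Hence
$\Pr[x^{\uparrow}_j=i]=p^{*}_{ij}$. Raise each inequality
$A(x)\le B(x^{\uparrow})$ to the probability of $x$ and multiply over all $x$.
\end{proof}

If sorting never reduced the largest entropy of a distribution on $S_m$ with
given marginals, Proposition~\ref{PRsort} would imply (\ref{conj}). Sorting can,
however, destroy permutations.

\begin{example}\label{EXsort}
The following two matrices are related by (\ref{sortdef}):
\[
 P=\frac12\begin{pmatrix}
 1&1&0&0&0\\ 0&0&1&1&0\\ 0&0&1&0&1\\ 1&1&0&0&0\\ 0&0&0&1&1
 \end{pmatrix},
 \qquad
 P^{*}=\frac12\begin{pmatrix}
 1&1&0&0&0\\ 0&0&1&1&0\\ 1&0&0&0&1\\ 0&1&1&0&0\\ 0&0&0&1&1
 \end{pmatrix}.
\]
The matrix $P$ is the average of four permutation matrices, while the support of
$P^{*}$ contains only two.
\end{example}

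\section{Totally Positive Matrices}
\label{SCtp}

Total positivity of either one of the two matrices suffices for (\ref{conj}). We
begin with the dominating matrix, for which the conclusion is stronger.

\begin{theorem}\label{THtpB}
Let $A$ and $B$ be $m\times m$ matrices with $A\lhd B$, and suppose that $B$ can
be made \TP\ by permuting its rows and columns. Then $(A(x)\mid x\in S_m)$ is
weakly log-majorized by $(B(x)\mid x\in S_m)$. In particular,
$\per A\le\per B$.
\end{theorem}

To get around Example~\ref{EXsort} we rearrange sets of permutations rather than
their marginals. For a nonempty set $\calS\subseteq S_m$, let $P_{\calS}$ be the
doubly stochastic matrix whose $(i,j)$ entry is the fraction of $x\in\calS$ with
$x_j=i$.

\begin{lemma}[Compression]\label{LMcompress}
For every nonempty $\calS\subseteq S_m$ there exists $\calT\subseteq S_m$ with
$|\calT|=|\calS|$ such that, for each $i$, the vector $F_i(P_{\calT})$ is
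nonincreasing and $F_i(P_{\calS})\prec F_i(P_{\calT})$.
\end{lemma}
\begin{proof}
See Section~\ref{SCproofcompress}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THtpB}]
We first reduce to the case where $B$ itself is \TP. Let $B'$ be a \TP\ matrix
obtained by permuting the rows and columns of $B$, and let $A'$ be obtained from
$A$ by the same row permutation. For every $x$, (\ref{dom}) gives a rearrangement
$y$ of $x$ with $A'(x)\le B'(y)$, and $B'(y)\le B'(x^{\uparrow})$ by
Proposition~\ref{PRtp}~(1). Thus $A'\lhd B'$, and the terms of both permanents
have only been reordered.

We may further assume that $B$ is positive. Indeed, let $B_{\varepsilon}\to B$ as
in Proposition~\ref{PRtp}~(3), and fix $0<\theta<1$. Whenever $A(x)>0$ we have
the strict inequality $\theta^mA(x)<B(x^{\uparrow})$. Hence
$\theta A\lhd B_{\varepsilon}$ for all small $\varepsilon$, and the conclusion
passes to the limits $\varepsilon\to0$ and $\theta\to1$.

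Fix $k\in\{1,\ldots,m!\}$, and let $\calS$ consist of $k$ permutations with the
largest values of $A(x)$. Take $\calT$ from Lemma~\ref{LMcompress}, and put
$P=P_{\calS}$ and $Q=P_{\calT}$. By the lemma, the numbers
\[
 r_{is}=\sum_{j=1}^{s}\bigl(F_{ij}(Q)-F_{ij}(P^{*})\bigr)
 \qquad(0\le i,s\le m)
\]
are nonnegative. They vanish when $i$ or $s$ belongs to $\{0,m\}$, and
\[
 q_{ij}-p^{*}_{ij}=r_{ij}-r_{i-1,j}-r_{i,j-1}+r_{i-1,j-1}.
\]
Summation by parts and (\ref{tpdef}) give
\begin{equation}\label{abel}
 \log B^{Q}-\log B^{P^{*}}
 =\sum_{i=1}^{m-1}\sum_{s=1}^{m-1} r_{is}
 \log\frac{b_{is}\,b_{i+1,s+1}}{b_{i,s+1}\,b_{i+1,s}}\ \ge\ 0 .
\end{equation}
Combining Proposition~\ref{PRsort} with (\ref{abel}), we obtain
\[
 \prod_{x\in\calS}A(x)=(A^{P})^k\le(B^{P^{*}})^k\le(B^{Q})^k
 =\prod_{x\in\calT}B(x).
\]
Since $\calT$ consists of $k$ distinct permutations, this is the asserted weak
log-majorization. The inequality between the permanents follows from
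Theorem~\ref{THmaj}~(3).
\end{proof}

\begin{corollary}\label{COrank}
If $A\lhd B$ and $B$ has rank at most two, then $\per A\le\per B$.
\end{corollary}
\begin{proof}
The columns of $B$ generate a pointed cone of dimension at most two, which has
at most two extreme rays. Hence $B=UV^{\top}$ with nonnegative $m\times2$
matrices $U$ and $V$. Ordering the nonzero rows of each by increasing slope makes
both \TP. By Proposition~\ref{PRtp}~(2), Theorem~\ref{THtpB} applies.
\end{proof}

We next place the assumption on the dominated matrix. No compression is needed
here, because the relevant doubly stochastic matrix is already sorted.

\begin{theorem}\label{THtpA}
Let $A$ and $B$ be $m\times m$ matrices with $A\lhd B$, and suppose that $A$ can
be made \TP\ by permuting its columns. Then $\per A\le\per B$.
\end{theorem}
\begin{proof}
We may assume that $A$ is \TP\ and $\per A>0$. Put $\pi(x)=A(x)/\per A$ for
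$x\in S_m$, and let $p_{ij}$ be the probability of $x_j=i$ under $\pi$. Write
$\tau x$ for $x$ with its entries $j$ and $j+1$ exchanged. By (\ref{tpdef}),
\[
 F_{ij}(P)-F_{i,j+1}(P)
 =\sum_{x\in S_m:\ x_j\le i<x_{j+1}}\bigl(\pi(x)-\pi(\tau x)\bigr)\ \ge\ 0 .
\]
Hence $P^{*}=P$, and Proposition~\ref{PRsort} gives $0<A^P\le B^P$. By the
weighted arithmetic-geometric mean inequality,
\[
 \frac{\per B}{\per A}\ \ge\ \sum_{\pi(x)>0}\pi(x)\frac{B(x)}{A(x)}
 \ \ge\ \prod_{\pi(x)>0}\Bigl(\frac{B(x)}{A(x)}\Bigr)^{\pi(x)}
 =\frac{B^P}{A^P}\ \ge\ 1 . \qedhere
\]
\end{proof}

Both theorems contain the case of two blocks of equal rows. One might hope to
derive (\ref{conj}) from them by inserting a \TP\ matrix between $A$ and $B$. The
following example rules this out.

\begin{example}\label{EXnointerp}
For $t>1$ let
\[
 A=\begin{pmatrix}1&0&1\\0&1&0\\1&0&1\end{pmatrix},\qquad
 B=\begin{pmatrix}1&t&0\\1&1&1/t\\0&1&1\end{pmatrix}.
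\]
If $A(x)>0$, then $x^{\uparrow}$ is $(1,1,2)$, $(1,2,3)$ or $(2,3,3)$, and
$B(x^{\uparrow})=1$. Thus $A\lhd B$. Suppose that $A\lhd C\lhd B$ for a \TP\
matrix $C$. The inequality $c_{12}c_{21}\le c_{11}c_{22}$ then gives
\[
 1\le C(1,1,2)\,C(2,3,3)\le C(1,2,2)\,C(1,3,3)\le B(1,2,2)\,B(1,3,3)=1/t,
\]
a contradiction. This pair is covered by Theorem~\ref{THsparse} below.
\end{example}

\section{Zero-One Matrices}
\label{SCzeroone}

For indicator functions of sets, the insertion of a \TP\ matrix is possible
whenever $\per A>0$. This settles the set version of the conjecture.

\begin{theorem}\label{THzeroone}
If $A$ and $B$ are $m\times m$ zero-one matrices with $A\lhd B$, then
$\per A\le\per B$.
\end{theorem}
\begin{proof}
We may assume $\per A>0$, so that $A$ has no zero row or column. Let $\ell_j$ and
$u_j$ be the first and the last row in which column $j$ of $A$ has a one. Define
a zero-one matrix $C$ by
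\[
 c_{ij}=1\iff \ell^{\uparrow}_j\le i\le u^{\uparrow}_j .
\]
If $i<k$, $j<l$ and $c_{il}c_{kj}=1$, then
$\ell^{\uparrow}_j\le\ell^{\uparrow}_l\le i<k\le u^{\uparrow}_j\le
u^{\uparrow}_l$, and so $c_{ij}c_{kl}=1$. Hence $C$ is \TP. If $A(x)=1$, then
$\ell\le x\le u$ componentwise, and therefore
$\ell^{\uparrow}\le x^{\uparrow}\le u^{\uparrow}$. Hence $A\lhd C$, and
Theorem~\ref{THtpB} gives $\per A\le\per C$.

It remains to show $C\le B$ entrywise. Let $c_{ij}=1$, and choose a column $k$
with $a_{ik}=1$. At most $j-1$ columns $l$ satisfy $u_l<i$, and at most $m-j$
satisfy $\ell_l>i$. These two sets are disjoint, and neither contains $k$. We can
therefore partition $[m]\setminus\{k\}$ into a set $L$ of size $j-1$ containing
the former and a set $L'$ of size $m-j$ containing the latter. Put
\[
 x_k=i,\qquad x_l=\ell_l\quad(l\in L),\qquad x_l=u_l\quad(l\in L').
\]
Then $A(x)=1$, with $x_l\le i$ on $L$ and $x_l\ge i$ on $L'$. Consequently
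$x^{\uparrow}_j=i$, and $B(x^{\uparrow})\ge1$ forces $b_{ij}=1$.
\end{proof}

\begin{corollary}\label{COsdr}
Let $X_1,\ldots,X_m$ be subsets of a finite chain, and let
$Y_j=\{x^{\uparrow}_j\mid x\in X_1\times\cdots\times X_m\}$. Then every multiset
of $m$ elements has at least as many orderings in $Y_1\times\cdots\times Y_m$ as
in $X_1\times\cdots\times X_m$. In particular, $(Y_1,\ldots,Y_m)$ has at least as
many systems of distinct representatives as $(X_1,\ldots,X_m)$.
\end{corollary}
\begin{proof}
List the multiset as $z_1\le\cdots\le z_m$, and let $a_{ij}$ and $b_{ij}$
indicate $z_i\in X_j$ and $z_i\in Y_j$, respectively. Then $A\lhd B$. Each
permanent is the corresponding number of orderings times the product of the
factorials of the multiplicities.
\end{proof}

\section{Sparse Matrices}
\label{SCsparse}

The dominated matrix in Example~\ref{EXnointerp} and the matrix $P$ in
Example~\ref{EXsort} have at most two positive entries in each row. For such
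matrices we prove the conjecture by a different method, with $B$ arbitrary.

\begin{theorem}\label{THsparse}
Let $A$ and $B$ be $m\times m$ matrices with $A\lhd B$. If $A$ has at most two
positive entries in each row, or at most two in each column, then
$\per A\le\per B$.
\end{theorem}

The induction requires rectangular matrices. The \emph{content} of $x\in[n]^m$ is
the vector in $\ZZ^n$ whose $i$-th component is $|\{j\mid x_j=i\}|$. We denote by
$c_{\mu}(A)$ the sum of $A(x)$ over all $x$ of content $\mu$; for a matrix with
no columns, $c_{0}=1$. Let $e_y$ be the $y$-th unit vector, and let
$D\setminus J$ be the matrix $D$ with the columns in $J$ deleted.

The main tool is the following inequality. The two contents on its left-hand side
have midpoint $\nu$, and on its right-hand side the two deleted columns are
shared evenly between the factors.

\begin{lemma}[Midpoint inequality]\label{LMmid}
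Let $D$ be a matrix with $m\ge2$ columns, and let $\nu$ be a nonnegative integer
vector indexed by its rows, with $\sum_i\nu_i=m-1$ and $\nu_y=1$. Then
\begin{equation}\label{midineq}
 c_{\nu+e_y}(D)\;c_{\nu-e_y}(D\setminus\{1,2\})\ \le\
 c_{\nu}(D\setminus\{1\})\;c_{\nu}(D\setminus\{2\}).
\end{equation}
\end{lemma}
\begin{proof}
See Section~\ref{SCproofmid}.
\end{proof}

Let $G(A)$ be the bipartite graph on the rows and columns of $A$ whose edges are
the positive entries. We call a pair $(A,\mu)$ \emph{simple} if each component of
$G(A)$ is either a cycle, with $\mu_i=1$ for all its rows, or a star consisting
of a row $i$ and $\mu_i\ge0$ columns.

\begin{proposition}\label{PRsimple}
Let $A$ and $B$ be $n\times m$ matrices, let $(A,\mu)$ be simple, and let
$\alpha,\beta\ge0$. If $\alpha A(x)\le\beta B(x^{\uparrow})$ for all
$x\in[n]^m$, then $\alpha\,c_{\mu}(A)\le\beta\,c_{\mu}(B)$.
\end{proposition}
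\begin{proof}
We use induction on $n$. For $n=1$ there is only one assignment, and the claim is
the hypothesis. Let $n\ge2$, let $\Gamma$ be the component of $G(A)$ containing
row $1$, and let $D$ be $B$ with its first row deleted. Denote by $R$ the total
weight of the assignments of the columns outside $\Gamma$ that use each row $i$
outside $\Gamma$ exactly $\mu_i$ times.

\medskip\noindent
{\bf Claim.}
Let $M$ assign each column of $\Gamma$ to an adjacent row, let $w(M)$ be the
product of the corresponding entries of $A$, and let $s$ be the number of columns
assigned to row $1$. Let $\rho=(\rho_2,\ldots,\rho_n)$ agree with the content of
$M$ on the rows of $\Gamma$ and with $\mu$ elsewhere. Then
\begin{equation}\label{pin}
 \alpha\,w(M)\,R\ \le\ \beta\,b_{11}\cdots b_{1s}\;
 c_{\rho}(D\setminus\{1,\ldots,s\}).
\end{equation}

To prove the claim, let $J$ be the set of columns assigned to row $1$. Form $A'$
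from $A$ by deleting row $1$ and the columns in $J$, and by setting to zero, in
each remaining column of $\Gamma$, the entries not selected by $M$. Then
$(A',\rho)$ is simple. Any assignment $x'$ for $A'$ extends to one for $A$ by
sending $J$ to row $1$, and these $s$ entries come first after sorting. Hence
\[
 \Bigl(\alpha\prod_{j\in J}a_{1j}\Bigr)A'(x')\ \le\
 (\beta\,b_{11}\cdots b_{1s})\cdot
 (D\setminus\{1,\ldots,s\})\bigl((x')^{\uparrow}\bigr).
\]
Since $c_{\rho}(A')\prod_{j\in J}a_{1j}=w(M)R$, the induction hypothesis gives
(\ref{pin}).

\medskip

If $\Gamma$ is a star, there is just one assignment $M$. In this case the
left-hand side of (\ref{pin}) equals $\alpha c_{\mu}(A)$, and the right-hand side
is at most $\beta c_{\mu}(B)$.

Suppose that $\Gamma$ is a cycle. Let $M$ and $M'$ be its two perfect matchings,
with $w(M)\ge w(M')$, and put $p=\alpha w(M)R$ and $q=\alpha w(M')R$. Then
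$\alpha c_{\mu}(A)=p+q$, and we may assume $p>0$. Let $k$ be the column matched to
row $1$ in $M'$, and let $y\ne1$ be the row matched to $k$ in $M$. Form $M^{+}$
from $M$ by moving column $k$ to row $1$, and $M^{-}$ from $M'$ by moving column
$k$ to row $y$. Then
\begin{equation}\label{exchange}
 w(M^{+})\,w(M^{-})=w(M)\,w(M').
\end{equation}
With $\nu=(\mu_2,\ldots,\mu_n)$, the inequalities (\ref{pin}) for $M^{-}$, $M$
and $M^{+}$ read
\begin{align}
 \alpha w(M^{-})R&\le\beta\,c_{\nu+e_y}(D),\label{pin0}\\
 \alpha w(M)R&\le\beta\,b_{11}\,c_{\nu}(D\setminus\{1\}),\label{pin1}\\
 \alpha w(M^{+})R&\le\beta\,b_{11}b_{12}\,c_{\nu-e_y}(D\setminus\{1,2\}).
 \label{pin2}
\end{align}

Put $T_j=\beta\,b_{1j}\,c_{\nu}(D\setminus\{j\})$. Expansion along row $1$ gives
$\beta c_{\mu}(B)=\sum_jT_j$. By (\ref{pin1}) we have $T_1\ge p\ge q$.
Multiplying (\ref{pin0}) by (\ref{pin2}), and using (\ref{exchange}) and
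Lemma~\ref{LMmid}, we obtain $T_1T_2\ge pq$. Therefore
\[
 T_1\,(T_1+T_2-p-q)=(T_1-p)(T_1-q)+(T_1T_2-pq)\ \ge\ 0 .
\]
As $T_1>0$, this shows $\beta c_{\mu}(B)\ge T_1+T_2\ge p+q=\alpha c_{\mu}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THsparse}]
We may assume $\per A>0$. Set to zero every entry of $A$ that lies in no perfect
matching of $G(A)$; this preserves $\per A$ and the relation $A\lhd B$. Each
component of $G(A)$ has equally many rows and columns, so by assumption it has no
more edges than vertices. An edge at a vertex of degree one lies in every perfect
matching, and hence is now a component by itself. Every other component has
minimum degree at least two, and must be a cycle. Thus $(A,(1,\ldots,1))$ is
simple, and Proposition~\ref{PRsimple} applies with $\alpha=\beta=1$.
\end{proof}

\section{Bethe Permanents}
\label{SCbethe}

We now drop all structural assumptions. For a probability vector $p\in\RR^m$ let
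\[
 \Phi(p)=\sum_{j=1}^{m}\bigl(-p_j\log p_j+(1-p_j)\log(1-p_j)\bigr),
\]
where $0\log0=0$. The \emph{Bethe permanent} \cite{Von13} of an $m\times m$
matrix $A$ is
\[
 \bethe A=\max_{P}\ A^{P}\exp\Bigl(\sum_{i=1}^{m}\Phi(P_i)\Bigr),
\]
where $P$ ranges over the doubly stochastic matrices and $P_i$ is the $i$-th row
of $P$. We use the following known results. Part (1) is due to Vontobel. In (2),
the lower bound was derived by Gurvits from an inequality of Schrijver, and the
upper bound is due to Anari and Rezaei.

\begin{theorem}[\cite{AR19,Gur11,Sch98,Von13}]\label{THbetheknown}
\quad

\noindent
{\rm (1)} $\Phi$ is concave on the probability simplex.

\noindent
{\rm (2)} $\bethe A\le\per A\le2^{m/2}\bethe A$ for every nonnegative $m\times m$
matrix $A$.
\end{theorem}

Sorting, which may destroy permutations, never decreases the value of $\Phi$ on a
row. This is a consequence of the following standard rearrangement inequality
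(see \cite{MOA11}).

\begin{lemma}\label{LMrow}
For every doubly stochastic matrix $P$ and every $i$, we have
$P^{*}_i\prec P_i$.
\end{lemma}
\begin{proof}
With $u=F_i(P)$ and $v=F_{i-1}(P)$, the claim is
$u^{\downarrow}-v^{\downarrow}\prec u-v$. If $g$ is convex, $u_j\ge u_k$ and
$v_j\le v_k$, then
\[
 g(u_j-v_k)+g(u_k-v_j)\ \le\ g(u_j-v_j)+g(u_k-v_k),
\]
because the arguments on the left lie between those on the right and have the
same sum. Repeating such exchanges until $u$ and $v$ are similarly ordered, we
obtain $\sum_jg(u^{\downarrow}_j-v^{\downarrow}_j)\le\sum_jg(u_j-v_j)$. Now apply
Theorem~\ref{THmaj}~(1).
\end{proof}

\begin{theorem}\label{THbethe}
If $A$ and $B$ are $m\times m$ matrices with $A\lhd B$, then
\[
 \bethe A\le\bethe B\qquad\text{and}\qquad\per A\le2^{m/2}\per B .
\]
\end{theorem}
\begin{proof}
Let $P$ attain the maximum defining $\bethe A$. Proposition~\ref{PRsort} gives
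$A^P\le B^{P^{*}}$. Lemma~\ref{LMrow}, together with
Theorems~\ref{THbetheknown}~(1) and \ref{THmaj}~(2), gives
$\Phi(P_i)\le\Phi(P^{*}_i)$ for each $i$. Hence $\bethe A\le\bethe B$. By
Theorem~\ref{THbetheknown}~(2),
\[
 \per A\le2^{m/2}\bethe A\le2^{m/2}\bethe B\le2^{m/2}\per B. \qedhere
\]
\end{proof}

\begin{remark}
The upper bound in Theorem~\ref{THbetheknown}~(2) is attained by direct sums of
$2\times2$ all-one matrices \cite{AR19}. For these matrices $A$, with the rows in
any order, Theorem~\ref{THsparse} shows that no factor is needed.
\end{remark}

\begin{remark}
If $A\lhd B$ and $A'\lhd B'$, then $A\oplus A'\lhd B\oplus B'$. Taking direct
sums of many copies of one pair, we see that a bound
$\per A\le2^{o(m)}\per B$ would already imply (\ref{conj}).
\end{remark}

\section{Proofs of the Combinatorial Lemmas}
\label{SCproofs}

\subsection{Proof of Lemma~\ref{LMcompress}}
\label{SCproofcompress}

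We adapt to permutations the shifting operation of extremal set theory
\cite{EKR61}. Fix $j\in[m-1]$, and let $\tau$ exchange the entries $j$ and $j+1$.
The \emph{$j$-compression} $\calS'$ of $\calS$ is obtained by replacing every
$x\in\calS$ such that $x_j>x_{j+1}$ and $\tau x\notin\calS$ with $\tau x$. Clearly
$|\calS'|=|\calS|$.

Fix $i$, and put $f=|\calS|\,F_i(P_{\calS})$ and $f'=|\calS|\,F_i(P_{\calS'})$.
Thus $f_l$ counts the $x\in\calS$ with $x_l\le i$. The vectors $f$ and $f'$ agree
outside the components $j$ and $j+1$, and $f'_j+f'_{j+1}=f_j+f_{j+1}$.

Partition $S_m$ into the pairs $\{x,\tau x\}$, and let $(\xi,\eta)$ be the
contribution of one pair to $(f_j,f_{j+1})$. If $\calS$ contains both members of
the pair or neither, then $\xi=\eta$ and the contribution does not change. If
$\calS$ contains exactly one, then $\calS'$ contains the member with
$x_j<x_{j+1}$. In all cases the new contribution is
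$(\max(\xi,\eta),\min(\xi,\eta))$. Summing over the pairs, we obtain
\begin{equation}\label{spread}
 f'_j\ \ge\ \max(f_j,f_{j+1}).
\end{equation}
Hence $f_j$ and $f_{j+1}$ lie between $f'_{j+1}$ and $f'_j$, and so $f\prec f'$.

A compression that changes the set strictly decreases the total number of
inversions of its members. After finitely many compressions we therefore reach a
set $\calT$ fixed by all of them. By transitivity,
$F_i(P_{\calS})\prec F_i(P_{\calT})$ for all $i$. For $\calT$ we have $f'=f$, and
(\ref{spread}) shows that $F_i(P_{\calT})$ is nonincreasing. \qed

\subsection{Proof of Lemma~\ref{LMmid}}
\label{SCproofmid}

We switch colors along an alternating path, a standard device for log-concavity
of matching counts (see, e.g., \cite{Kra96}). Midpoint inequalities for counting
functions in the case of an integer midpoint are proved in \cite{CI20,LM26}.

Replace each row $i\ne y$ of $D$ by $\nu_i$ copies, each to be used exactly once.
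This multiplies all four quantities in (\ref{midineq}) by $\prod_{i\ne y}\nu_i!$.
We may thus assume $\nu=(1,\ldots,1)$.

A term on the left-hand side of (\ref{midineq}) is given by a red assignment of
all columns, of content $\nu+e_y$, and a blue assignment of the columns
$3,\ldots,m$, of content $\nu-e_y$. In the bipartite multigraph formed by the two
assignments, columns $1$ and $2$ each meet one red edge, row $y$ meets two red
edges, and every other vertex meets one edge of each color.

Columns $1$ and $2$ are the only vertices of degree one, so they are the ends of
a path component. This path has an even number of edges, and both end edges are
red. Its colors therefore cannot alternate throughout, which means that it passes
through $y$.

Exchange the colors on the segment from column $1$ to row $y$. Afterwards every
row meets one edge of each color, the red edges cover the columns other than $1$,
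and the blue edges cover the columns other than $2$. This is a term on the
right-hand side of (\ref{midineq}), with the same weight. The uncolored
multigraph has not changed, and it determines the segment. Hence the original
coloring can be recovered, the map is injective, and (\ref{midineq}) follows.
\qed

\end{document}
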